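\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Low-Degree Hardness of Maximum Independent Set:\\ Exponential Bounds and the Dense Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wein showed that low-degree polynomials cannot reliably find independent sets larger than half-optimal in $G(n,d/n)$, and Huang and Sellke showed that polynomials of degree $o(n)$ succeed with probability $o(1)$. We prove that the success probability is $\exp(-n^{1-o(1)})$ at degree $n^{o(1)}$, and $\exp(-\Omega((n/D)^{1/4}))$ at degree $D=o(n)$. We remove the normalization hypothesis at degree $o(\sqrt n)$. We also show that the degree needed to beat half-optimality is $\Theta(n\log^2 d/d)$, uniformly from large constant $d$ to $d=n/2$. Finally, in $G(n,1/2)$, degree $\Omega(\log^2 n)$ is needed to find an independent set of size $\eps\log n$, for every $\eps>0$. This proves a conjecture from the 2024 AIM problem list on low-degree methods.
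\end{abstract}

\section{Introduction}

For large $d$, the largest independent set in $G(n,d/n)$ has about $2(\log d/d)n$ vertices~\cite{Fri}. A greedy algorithm reaches half of this size~\cite{Kar}, and no efficient algorithm is known to do better. Rahman and Vir\'ag~\cite{RV}, following Gamarnik and Sudan~\cite{GS}, proved that local algorithms stop at the same point. Wein~\cite{Wei}, following~\cite{GJW}, proved this for \emph{low-degree polynomials}. His theorem says that a polynomial of degree $D\lesssim n/(\gamma\log n)$, where $\gamma$ is a normalization parameter, fails to beat half-optimality with probability at least $\exp(-O(\gamma D\log n))$. The strongest later result we know is due to Huang and Sellke~\cite{HS}: for bounded $\gamma$ and $D=o(n)$, the success probability is $o(1)$. They also treat $G(n,1/2)$ above the half-optimal size, for $D=o(\log^2 n)$.

These results leave three issues. First, a success probability of $o(1)$ does not rule out running an algorithm polynomially many times and keeping the best answer. Second, the normalization is a real restriction, and it is natural to allow arbitrary polynomial threshold functions. Third, the dependence on the density is not understood. For $G(n,1/2)$, Wein~\cite[Section~1.3]{Wei} expected that a polynomial, perhaps of degree $O(\log n)$, could match the greedy algorithm. The AIM problem list~\cite{AIM} conjectures instead that degree $o(\log^2 n)$ cannot reach size $0.9\log_2 n$. Dhawan et al.~\cite{DKMMW} record this as open, and report no low-degree results for edge densities $1/n\ll p\ll1$. We address all three issues.

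\subsection{Main Results}

Let $p=d/n\le 1/2$ and $m=\binom n2$, and encode a graph as $Y\in\{0,1\}^m$. Put
\[
\lambda=-\log(1-p),\qquad \Phi=\frac{\log d}{\lambda},\qquad \Lambda=\Phi\log d .
\]
Then $\Phi$ is the half-optimal size, and $\Lambda=\Theta(n\log^2d/d)$ since $p\le\lambda\le2p$. For fixed $d$ we have $\Phi\sim(\log d/d)n$ and $\Lambda=\Theta(n)$. For $p=1/2$ we have $\Phi=\log_2n-1$ and $\Lambda=\Theta(\log^2n)$. A \emph{degree-$D$ polynomial} is a map $f=(f_v)_{v\in[n]}:\{0,1\}^m\to\RR^n$ whose coordinates are real polynomials of degree at most $D$. We always take $D\ge1$ to be an integer.

\begin{definition}\label{def:success}
We say that $f$ \emph{$(k,\eta)$-succeeds} on $Y$ if $Y$ has an independent set $I$ with $|I|\ge k$ such that all but at most $\eta\Phi$ vertices $v$ satisfy
\[
f_v(Y)\ge1\ \text{ if }v\in I,\qquad f_v(Y)\le 1/2\ \text{ if }v\notin I .
\]
It \emph{weakly succeeds} if this holds with ``$\le1/2$'' replaced by ``$<1$''. For $\gamma\ge1$, it is \emph{$\gamma$-normalized} if $\EE\|f(Y)\|^2\le\gamma k$ for $Y\sim G(n,p)$.
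\end{definition}

Success under the rounding procedure of~\cite{Wei}, with error tolerance $\eta\Phi/n$, implies success in this sense. Conversely, when $f$ succeeds, deleting the vertices of a maximal matching from $\{v:f_v(Y)\ge1\}$ leaves an independent set of size at least $k-\eta\Phi$.

\begin{theorem}[Impossibility]\label{thm:main}
Let $\eps\in(0,1]$, $k=(1+\eps)\Phi$ and $\eta=\eps/40$. For every $d\ge d^*(\eps)$ there are $c,C>0$, depending on $\eps,d$, such that the following hold for all $n\ge2d$ and every degree-$D$ polynomial $f$. Let $\sigma$ be the probability that $f$ $(k,\eta)$-succeeds on $G(n,d/n)$.
\begin{enumerate}
\item[(a)] For $L\ge1$, the probability that $f$ succeeds and $|f_v(Y)|\le e^L$ for all but $\eta\Phi$ vertices is at most $3\exp(-cn/(DL)^2)$. If $f$ is $\gamma$-normalized, then
\[
\sigma\le3\exp\Big(-\frac{cn}{D^2(D\log n+\log\gamma)^2}\Big).
\]
\item[(b)] If $f$ is $\gamma$-normalized, then $\sigma\le C\gamma\exp(-c(n/D)^{1/4})$.
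\item[(c)] With no normalization, $f$ weakly succeeds with probability at most $C(D^2/n)^{1/5}$. If $f$ is $\gamma$-normalized, then $\sigma\le C(D\log(e\gamma)/n)^{1/5}$.
\end{enumerate}
\end{theorem}

The next result locates the degree at which the half-optimal barrier disappears, at every density.

\begin{theorem}[Degree threshold]\label{thm:degree}
Let $\eps\in(0,1]$ and $d^*(\eps)\le d\le n/2$.
\begin{enumerate}
\item[(a)] Let $k=(1+\eps)\Phi$ and $\eta=\eps/40$. A $\gamma$-normalized degree-$D$ polynomial $(k,\eta)$-succeeds with probability at most $C(\gamma D/\Lambda)^{1/3}$, where $C$ depends only on $\eps$.
\item[(b)] For all integers $1\le k\le3\Phi$ and $D\ge1$, and all $\eta>0$, some $\frac94$-normalized degree-$D$ polynomial $(k,\eta)$-succeeds with probability at least
\[
\PP[\,G(n,p)\text{ has an independent set of size }k\,]-\frac{500\Lambda}{\eta D}.
\]
\end{enumerate}
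\end{theorem}

For $k\le(2-\eps)\Phi$ and $d\ge d^*(\eps)$, the probability in (b) tends to $1$ as $n\to\infty$~\cite{Fri},~\cite[Section~7.1]{JLR}. So for bounded $\gamma$, degree $\Theta(\Lambda)$ is necessary and sufficient for all sizes between $(1+\eps)\Phi$ and $(2-\eps)\Phi$. In $G(n,1/2)$ the lower bound persists at every constant fraction of the optimum.

\begin{theorem}[Dense graphs]\label{thm:dense}
For every $\eps>0$ there is $c>0$ such that the following holds for large $n$. Let $Y\sim G(n,1/2)$, and let $f$ have degree at most $c\log^2n$ and satisfy $\EE\|f(Y)\|^2\le n^c$. With probability at least $1-n^{-c}$, the set $\{v:|f_v(Y)|\ge1\}$ contains no independent set of size at least $\eps\log n$.
\end{theorem}

\begin{remark}
The indicator of a fixed set of $\lceil k\rceil$ vertices succeeds with probability $e^{-O(n)}$ when $d$ is fixed. So Theorem~\ref{thm:main}(a) is optimal up to the constant $c$ when $D$ and $L$ are bounded, and the exponent $n^{1-o(1)}$ is optimal when $D,\log\gamma=n^{o(1)}$. Part (b) rules out polynomially many restarts when $D\le n^{1-\Omega(1)}$ and $\gamma=n^{O(1)}$. Part (c) replaces the factor $\gamma D$ in~\cite{Wei} by $D\min\{D,\log(e\gamma)\}$.
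\end{remark}

\begin{remark}
Theorem~\ref{thm:dense} proves the conjecture of~\cite{AIM} under the normalization of~\cite{Wei}, with any positive constant in place of $0.9$. By Theorem~\ref{thm:degree}(b), its degree bound has the right order. Thus in $G(n,1/2)$, polynomial degree does not distinguish the sizes that greedy reaches from those believed to be hard.
\end{remark}

\begin{remark}
Suppose $f$ has random coefficients, is $\gamma$-normalized on average, and succeeds with probability $\sigma$. By Markov's inequality, some realization is $(2\gamma/\sigma)$-normalized and succeeds with probability at least $\sigma/2$. Hence Theorems~\ref{thm:main}(b,c) and~\ref{thm:degree}(a) extend to random polynomials, with slightly smaller exponents. The second bound of Theorem~\ref{thm:main}(a) extends if every realization is normalized. The proof of Theorem~\ref{thm:dense} applies unchanged.
\end{remark}

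\subsection{Proof Techniques}

Theorems~\ref{thm:main} and~\ref{thm:degree}(a) use Wein's forbidden structure, together with the idea of Huang and Sellke of running the interpolation as a reversible Markov chain. These reduce the task to one estimate: a lower bound on the probability that $f$ succeeds on two correlated graphs and returns nearby sets. Theorem~\ref{thm:degree}(a) is their argument with the dependence on $d$ tracked.

The usual estimate subtracts the probability of instability from the probability of two successes. This is useless when success is very rare, since a polynomial can be unstable on a rare event. Our main new tool, Lemma~\ref{lem:collision}, shows that the \emph{direction} of a vector-valued polynomial is stable on every event, however small. Its proof counts dimensions of polynomial spaces, in the tradition of Smolensky~\cite{Smo}. The weighted degree filtration that it uses is borrowed from OpenAI's proof of the Gotsman--Linial conjecture~\cite{OAI}. We then read signs from directions by sampling a dyadic scale, much as in Newman's rational approximation of $|x|$~\cite{New}. Theorem~\ref{thm:main}(c), and nothing else, uses the theorem of~\cite{OAI} itself.

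Theorem~\ref{thm:degree}(b) truncates the Fourier expansion of a noise-stable solution, as was done for spin glasses in~\cite{HS}.

Theorem~\ref{thm:dense} does not use an overlap gap. We hide an $O(1/\log n)$ fraction of the pairs. By hypercontractivity, the remaining pairs confine the output to a set of $n^{a}$ vertices, with $a$ small. A container argument, in the spirit of~\cite{KW}, shows that the large independent sets in such a set have only polynomially many possible ``halves''. The hidden pairs destroy all of them.

\subsection{Extensions and Future Directions}

The natural final form of Theorem~\ref{thm:main} would be that every polynomial of degree at most $cn$, normalized or not, weakly succeeds with probability at most $e^{-cn}$. We do not prove this. Without normalization, our use of noise stability stops at degree $\sqrt n$, because the Gotsman--Linial bound is tight. We also leave open the degree needed for sizes below $\Phi$ when $1/n\ll p\ll1$.

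\subsection*{Notation}

Logarithms are natural unless a base is shown, and $\sgn(0)=1$. Constants $c,C>0$ may change from line to line. We write $f=\sum_{\alpha\subseteq[m]}\hat f(\alpha)\chi_\alpha$ for the expansion in the orthonormal $p$-biased Fourier basis~\cite{OD}.

\section{Proof of Impossibility}

\subsection{Interpolation Path}

A \emph{$\delta$-pair} $(Y,Y')$ consists of $Y\sim G(n,p)$ and the graph $Y'$ obtained by resampling each coordinate independently with probability $\delta$. The standard formula for noise stability gives, for any set $\cA$ of graphs and any $f$,
\begin{equation}\label{eq:noise}
\PP[Y,Y'\in\cA]\ge\PP[\cA]^2,\qquad
\EE\|f(Y)-f(Y')\|^2=2\sum_\alpha\big(1-(1-\delta)^{|\alpha|}\big)\|\hat f(\alpha)\|^2 .
\end{equation}
The \emph{interpolation path} $Y^{(0)},\dots,Y^{(T)}$ is the stationary Markov chain whose consecutive terms are $\delta$-pairs.

\begin{lemma}[cf.~\cite{HS}]\label{lem:path}
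Let $\mathcal E$ be a symmetric set of pairs of graphs, and let $q=\PP[(Y,Y')\in\mathcal E]$. If $T$ is even, then all $T$ steps of the path lie in $\mathcal E$ with probability at least $q^T$.
\end{lemma}

\begin{proof}
Let $\mu$ be the law of $Y$ and $P$ the transition matrix. By reversibility, the matrix $W(y,y')=\sqrt{\mu(y)/\mu(y')}\,P(y,y')\mathbf 1_{\mathcal E}(y,y')$ is symmetric. The probability in question is $\langle\sqrt\mu,W^T\sqrt\mu\rangle$, where the superscript is a power. By the spectral theorem and Jensen's inequality, this is at least $\langle\sqrt\mu,W\sqrt\mu\rangle^T=q^T$.
\end{proof}

\subsection{Forbidden Structures}

The structure (iii) below is that of~\cite{Wei}. We repeat the first moment computation because we need a different path and uniformity in $d$.

\begin{proposition}\label{prop:forbid}
Let $\eps\in(0,1]$ and $d^*(\eps)\le d\le n/2$. Suppose that each graph $Y$ in a set $\cA$ is assigned an independent set $I(Y)$ of size at least $(1+\eps)\Phi$. There is $c=c(\eps)>0$ such that, for every $\delta\in(0,1]$, a $\delta$-pair satisfies
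\[
q:=\PP\big[\,Y,Y'\in\cA\ \text{ and }\ |I(Y)\triangle I(Y')|\le\eps\Phi/4\,\big]\le3e^{-c\delta\Lambda}.
\]
\end{proposition}

\begin{proof}
Taking $c\le1$, we may assume $\delta\ge1/\Lambda$. Let $K=\lceil1+5/\eps^2\rceil$, $\ell=\lceil1/\delta\rceil$ and $T=2K\ell$. Here $o(\cdot)$ refers to $d\to\infty$, uniformly in $n$. Since $\Phi\ge\log_2d$, the quantities $\Phi$, $\log d$ and $\log T$ are all $o(\Lambda)$. Since $n/\Phi\le2d/\log d$, for large $d$ we have
\begin{equation}\label{eq:binom}
\binom nj\le(en/j)^j\le d^{\,j}\qquad\text{for all }j\ge\eps\Phi/4 .
\end{equation}

Put $I_t=I(Y^{(t)})$, with $I_t=\emptyset$ if $Y^{(t)}\notin\cA$. Select $S_1=I_0$. Having selected $S_1,\dots,S_j$ with $j<K$, let $S_{j+1}$ be the first later $I_t$ with at least $\eps\Phi/4$ vertices outside $S_1\cup\dots\cup S_j$. Let $U_t$ be the union of the sets selected by time $t$. Consider three events.

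(i) \emph{Some $Y^{(t)}$ has an independent set larger than $3\Phi$.} With $j=\lfloor3\Phi\rfloor+1$, this has probability at most $(T+1)d^{\,j}e^{-\lambda\binom j2}\le(T+1)e^{-\Lambda}$.

(ii) \emph{For some $t\le T-\ell$, we have $|U_t|\le3K\Phi$ and $U_t$ contains an independent set of $Y^{(t+\ell)}$ of size $\lceil\Phi/2\rceil$.} Condition on the path up to time $t$, which determines $U_t$. Each pair is then an edge of $Y^{(t+\ell)}$ independently, with probability at least $p/2\ge\lambda/4$. A set of size $\lceil\Phi/2\rceil$ has at least $\Phi^2/10$ pairs. So the event has probability at most $T\,2^{3K\Phi}e^{-\Lambda/40}$.

(iii) \emph{There are sets $S'_1,\dots,S'_K$, each independent in some $Y^{(t)}$, such that $|S'_j|=a_j\Phi$ with $a_j\in[1+\eps,3]$, and for $j\ge2$, $|S'_j\setminus\bigcup_{i<j}S'_i|=b_j\Phi$ with $b_j\in[\eps/4,\eps/2]$.} There are $e^{o(\Lambda)}$ choices of the sizes and times. Given these, \eqref{eq:binom} bounds the number of choices of the sets by
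\[
2^{3K^2\Phi}\exp\Big(\Lambda\Big(a_1+\sum_{j\ge2}b_j\Big)\Big).
\]
The sets cover at least $\binom{a_1\Phi}2+\sum_{j\ge2}b_j(a_j-b_j)\Phi^2$ distinct pairs. Each must be a non-edge at a specified time, and different pairs evolve independently. Hence the event has probability at most the maximum of
\[
\exp\Big(\Lambda\Big[a_1-\frac{a_1^2}2-\sum_{j\ge2}b_j(a_j-b_j-1)+o(1)\Big]\Big)
\le\exp\Big(\Lambda\Big[\frac12-\frac{(K-1)\eps^2}8+o(1)\Big]\Big),
\]
which is at most $e^{-\Lambda/9}$.

For large $d$, the three probabilities sum to at most $e^{-\Lambda/100}$. Suppose that every step of the path satisfies the event defining $q$, and that (i) and (ii) fail. If a set is selected at time $t$, then $I_{t+\ell}$ has at least $\Phi/2$ vertices outside $U_t$. So the next selection occurs by time $t+\ell$, and all $K$ sets are selected. Each step changes $I_t$ by at most $\eps\Phi/4$ vertices, so each of $S_2,\dots,S_K$ has at most $\eps\Phi/2$ new vertices. Thus (iii) occurs. Lemma~\ref{lem:path} now gives $q^T\le e^{-\Lambda/100}$, and $T\le4K/\delta$.
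\end{proof}

\subsection{Stability of Low-Degree Polynomials}

This subsection does not use the graph structure. Its results hold on any cube $\{0,1\}^m$ with the $p$-biased measure.

\begin{lemma}[Stability on arbitrary events]\label{lem:collision}
Let $\Psi$ be a nowhere zero vector-valued polynomial of degree at most $s$, and let $\psi=\Psi/\|\Psi\|$. For every $\cA\subseteq\{0,1\}^m$ and $0<\delta\le1/100$, a $\delta$-pair satisfies
\[
\EE\big[\mathbf 1_\cA(Y)\mathbf 1_\cA(Y')\langle\psi(Y),\psi(Y')\rangle^2\big]\ge\PP[\cA]^2e^{-6s\sqrt\delta}.
\]
\end{lemma}

\begin{proof}
Take independent samples $Z^+,Z^-$ of the measure, and for $x\in\{\pm1\}^m$ put $Y(x)_e=Z^{x_e}_e$. Let $x$ be uniform, and let $x'$ flip each coordinate of $x$ independently with probability $\delta$. Then $(Y(x),Y(x'))$ is a $\delta$-pair, and $\Psi(Y(x))$ has degree at most $s$ in $x$. By conditioning on $Z^\pm$ and applying Jensen's inequality to $\PP[\cA\mid Z^\pm]^2$, it suffices to treat $(x,x')$ on the uniform cube. For the rest of this proof, $\chi_\alpha(x)=\prod_{e\in\alpha}x_e$.

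Let $\theta=\sqrt{\delta/(1-\delta)}$ and $\rho=(1-\theta)/(1+\theta)$, so that $\rho\ge e^{-3\sqrt\delta}$. Define the matrix
\[
Q(x,y)=2^{-m}\sum_\alpha\rho^{|\alpha|}\chi_\alpha(x)\chi_\alpha(y)=\Big(\frac{1+\rho}2\Big)^m\theta^{\,\mathrm{dist}(x,y)},
\]
where $\mathrm{dist}$ is Hamming distance. Its Frobenius norm satisfies $\|Q\|_F^2=\sum_\alpha\rho^{2|\alpha|}$, and $Q(x,y)^2/\|Q\|_F^2$ is the joint law of $(x,x')$. Let $G(x,y)=Q(x,y)\langle\psi(x),\psi(y)\rangle$ for $x,y\in\cA$. The expectation to be bounded equals $\|G\|_F^2/\|Q\|_F^2$.

Let $u_{\alpha,i}\in\RR^\cA$ be the restriction of $\chi_\alpha\psi_i$ to $\cA$. Then
\[
G=2^{-m}\sum_{\alpha,i}\rho^{|\alpha|}u_{\alpha,i}u_{\alpha,i}^{\top},\qquad\sum_i\|u_{\alpha,i}\|^2=|\cA| .
\]
Let $W_j\subseteq\RR^\cA$ consist of the restrictions of $h/\|\Psi\|$ over scalar polynomials $h$ of degree at most $j$, and let $W_{-1}=\{0\}$. These spaces increase to $\RR^\cA$, and $\dim W_j\le\sum_{i\le j}\binom mi$. Let $M$ be the symmetric matrix acting as $\rho^j$ on $W_j\cap W_{j-1}^\perp$. Summation by parts gives
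\[
\|M\|_F^2=\sum_{j\ge0}(\rho^{2j}-\rho^{2j+2})\dim W_j\le\sum_\alpha\rho^{2|\alpha|}=\|Q\|_F^2 .
\]
Since $u_{\alpha,i}\in W_{|\alpha|+s}$, we have $u_{\alpha,i}^\top Mu_{\alpha,i}\ge\rho^{|\alpha|+s}\|u_{\alpha,i}\|^2$. Therefore
\[
\|G\|_F\|Q\|_F\ge\operatorname{tr}(GM)\ge2^{-m}|\cA|\sum_\alpha\rho^{2|\alpha|+s}=\PP[\cA]\,\rho^s\,\|Q\|_F^2 .
\]
Dividing by $\|Q\|_F^2$ and squaring finishes the proof.
\end{proof}

\begin{lemma}\label{lem:signs}
Let $g=(g_v)_{v\in[n]}$ have degree $D$, let $J\ge1$ be an integer, and let $\beta\in(0,1)$. Suppose that for each $Y\in\cA$, all but $\beta n$ of the numbers $|g_v(Y)|$ lie in $[1,2^J]$. Let $\delta=(\beta/(60JD))^2$. Then with probability at least $\PP[\cA]^4/8$, both members of a $\delta$-pair lie in $\cA$ and $\sgn g_v(Y)\ne\sgn g_v(Y')$ for at most $2\beta n$ indices $v$.
\end{lemma}

\begin{proof}
Let $\sigma=\PP[\cA]>0$, and let $q$ be the probability to be bounded. The squared cosine of the angle between $(t,a)$ and $(t,a')$ is
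\[
\varphi_t(a,a')=\frac{(t^2+aa')^2}{(t^2+a^2)(t^2+a'^2)}\in[0,1].
\]
If $aa'\le0$ and $t/2\le|a|\le t$, the numerator is at most $\max\{t^4,a^2a'^2\}$, so
\[
\varphi_t(a,a')\le\frac{\max\{t^2,a^2\}}{t^2+a^2}\le\frac45 .
\]
Choose $v\in[n]$ and $t\in\{2,4,\dots,2^J\}$ uniformly, and put $\bar\varphi(Y,Y')=\EE_{v,t}\,\varphi_t(g_v(Y),g_v(Y'))$. If $Y\in\cA$ and more than $2\beta n$ signs differ, then $\bar\varphi\le1-\kappa$, where $\kappa=\beta/(5J)$.

Draw $r$ independent copies $(v_i,t_i)$. Apply Lemma~\ref{lem:collision} to $\Psi=\bigotimes_{i\le r}(t_i,g_{v_i})$, which is nowhere zero and has degree at most $rD$. Averaging over the copies gives
\[
q+e^{-\kappa r}\ge\EE\big[\mathbf 1_\cA(Y)\mathbf 1_\cA(Y')\,\bar\varphi^{\,r}\big]\ge\sigma^2e^{-6rD\sqrt\delta}=\sigma^2e^{-\kappa r/2}.
\]
Take $r=\lceil(2/\kappa)\log(2/\sigma^2)\rceil$. Then $\sigma^2/4\le e^{-\kappa r/2}\le\sigma^2/2$, and so $q\ge\sigma^4/8$.
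\end{proof}

For part (c) we use~\cite[Theorem~1.1]{OAI}: \emph{if $h$ is a real multilinear polynomial of degree at most $D$ on $\{\pm1\}^N$, with $1\le D\le N$, and $x$ is uniform, then the expected number of coordinates whose flip changes $\sgn h(x)$ is at most $8D\sqrt N$.} The standard bucketing reduction (see~\cite{DRST}) transfers this to our measure.

\begin{lemma}\label{lem:GL}
For a scalar polynomial $h$ of degree at most $D$ and an integer $N\ge1$, a $(1/N)$-pair satisfies $\PP[\sgn h(Y)\ne\sgn h(Y')]\le8D/\sqrt N$.
\end{lemma}

\begin{proof}
We may assume $D\le N$. Take $Z^\pm$ as before, and give each coordinate $e$ an independent uniform bucket $i(e)\in[N]$. For $x\in\{\pm1\}^N$ put $Y(x)_e=Z_e^{x_{i(e)}}$. If $x$ is uniform and $x'$ flips one uniform coordinate, then $(Y(x),Y(x'))$ is a $(1/N)$-pair. Apply the quoted theorem to $h(Y(x))$, conditionally on $Z^\pm$ and the buckets.
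\end{proof}

Finally, a random restriction lowers the degree at an exponentially small cost in $L^2$.

\begin{lemma}\label{lem:restrict}
Let $g$ have degree $D$, let $B\ge1$ be an integer, and put $\delta_1=\min\{1,B/D\}$ and $D'=\min\{D,4B\}$. Let $R\subseteq[m]$ contain each coordinate independently with probability $\delta_1$. Let $\cF$ consist of $R$ and the values of $Y$ outside $R$. Given $\cF$, let $\tilde g$ be the Fourier truncation to degree $D'$ of $g$, viewed as a function of $Y_R$. Then
\[
\EE\|g-\tilde g\|^2\le e^{-B}\,\EE\|g\|^2\qquad\text{and}\qquad (D')^2/\delta_1\le16BD .
\]
\end{lemma}

\begin{proof}
We have $\EE\|g-\tilde g\|^2=\sum_{|\alpha|\le D}\|\hat g(\alpha)\|^2\,\PP[|\alpha\cap R|>4B]$. By Markov's inequality for $2^{|\alpha\cap R|}$, each probability is at most $2^{-4B}(1+\delta_1)^D\le e^{-B}$. For the second claim, consider the cases $B\ge D$ and $B<D$ separately.
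\end{proof}

\subsection{Putting it Together}

Let $b=\eta\Phi=\eps\Phi/40$. For each graph $Y$ on which $f$ succeeds (or weakly succeeds), fix a set $I(Y)$ as in Definition~\ref{def:success}. Say that $h\in\RR^n$ \emph{represents} $I$ if $|\{v:h_v\ge0\}\triangle I|\le2b$. We will use the following observation:
\begin{equation}\label{eq:close}
\text{if $h,h'$ represent $I,I'$ and differ in at most $6b$ signs, then }|I\triangle I'|\le10b=\eps\Phi/4 .
\end{equation}
We may assume that the probability being bounded is positive.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $d$ is fixed, so $b\ge cn$ and $\Lambda\ge cn$. Let $\beta=3b/n$ and $g_v=8f_v-6$. If $f$ succeeds on $Y$, then for all but $b$ vertices, $|g_v(Y)|\ge2$ and the sign of $g_v(Y)$ indicates membership in $I(Y)$.

\emph{Part (a).} Let $\cA$ be the event in the first claim. Lemma~\ref{lem:signs} applies to $g$ with $J=O(L)$, hence with $\delta\ge c/(DL)^2$. By~\eqref{eq:close} and Proposition~\ref{prop:forbid},
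\[
\PP[\cA]^4/8\le3\exp(-cn/(DL)^2).
\]
The first claim follows, since $24^{1/4}<3$. For the second, there are at most $n^{2D}$ sets $\alpha$ with $|\alpha|\le D$, and each satisfies $|\chi_\alpha|\le n^{D/2}$. By Cauchy--Schwarz, $|f_v(Y)|\le n^{3D/2}\sqrt{\gamma k}\le n^{2D}\sqrt\gamma$ for every $Y$ and $v$. Take $L=2D\log n+\log\gamma$.

\emph{Part (b).} We have $\EE\|g\|^2\le200\gamma n$. Apply Lemma~\ref{lem:restrict} with
\[
B=\lceil\log(800\gamma n/(b\sigma))\rceil,\qquad\text{so that}\qquad\log(1/\sigma)\le B\le\log(C\gamma/\sigma).
\]
Let $\cA'$ be the event, depending on $Y$ and $R$, that $f$ succeeds, that $|g_v|>2^B$ for at most $b$ vertices, and that $|g_v-\tilde g_v|>1$ for at most $b$ vertices. By Markov's inequality, each of the last two conditions fails with probability at most $\sigma/4$. So $\PP[\cA']\ge\sigma/2$. On $\cA'$, the vector $\tilde g$ represents $I(Y)$, and all but $3b$ of the numbers $|\tilde g_v|$ lie in $[1,2^{2B}]$.

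Given $\cF$, apply Lemma~\ref{lem:signs} to $\tilde g$ on $\{0,1\}^R$, with $J=2B$ and noise rate $\delta_2=(\beta/(120BD'))^2$. After averaging over $\cF$, the two graphs form a $\delta$-pair with $\delta=\delta_1\delta_2\ge c/(DB^3)$. By Jensen's inequality, \eqref{eq:close} and Proposition~\ref{prop:forbid},
\[
\frac{\sigma^4}{128}\le\frac{\EE\big[\PP[\cA'\mid\cF]^4\big]}{8}\le3\exp\Big(-\frac{cn}{DB^3}\Big).
\]
Thus $cn/(DB^3)\le4B+6$. So $B\ge c(n/D)^{1/4}$, and the upper bound on $B$ gives (b).

\emph{Part (c).} Let $\sigma_*$ be the probability of weak success. On this event, the vector $(f_v-1)_v$ represents $I(Y)$. Take a $(1/N)$-pair with $N=\lceil CD^2/\sigma_*^4\rceil$. By Lemma~\ref{lem:GL} and Markov's inequality, more than $6b$ signs of this vector change with probability at most $8Dn/(6b\sqrt N)\le\sigma_*^2/2$. Now \eqref{eq:noise}, \eqref{eq:close} and Proposition~\ref{prop:forbid} give
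\[
\sigma_*^2/2\le3\exp(-cn\sigma_*^4/D^2).
\]
Since $\log(6/\sigma_*^2)\le C/\sigma_*$, we obtain $\sigma_*^5\le CD^2/n$.

For normalized $f$, run the same argument conditionally on $\cF$, using $\tilde g$ and $\cA'$ from part (b) and $N=\lceil C(D')^2/\sigma^4\rceil$. Averaged over $\cF$, both graphs lie in $\cA'$ with probability at least $\sigma^2/4$, and more than $6b$ signs change with probability at most $\sigma^2/8$. The overall noise rate is $\delta_1/N\ge c\sigma^4/(BD)$. Hence
\[
\sigma^2/8\le3\exp(-cn\sigma^4/(BD)).
\]
Since $B\log(24/\sigma^2)\le C\log(e\gamma)/\sigma$, we obtain $\sigma^5\le CD\log(e\gamma)/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}(a)]
Here constants depend only on $\eps$. Let $\sigma$ be the success probability, and take $\delta=\sigma^2b/(2\gamma Dk)$. By~\eqref{eq:noise}, $\EE\|f(Y)-f(Y')\|^2\le2\delta D\gamma k=\sigma^2b$. Suppose $f$ succeeds on both graphs and $|I(Y)\triangle I(Y')|>10b$. Then at least $8b$ coordinates of $f$ change by at least $1/2$, so $\|f(Y)-f(Y')\|^2\ge2b$. This has probability at most $\sigma^2/2$. By~\eqref{eq:noise} and Proposition~\ref{prop:forbid},
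\[
\sigma^2/2\le3\exp(-c\sigma^2\Lambda/(\gamma D)),
\]
and therefore $\sigma^3\le C\gamma D/\Lambda$.
\end{proof}

\section{Proof of Achievability}

\begin{proof}[Proof of Theorem~\ref{thm:degree}(b)]
Order the $k$-subsets of $[n]$ lexicographically, and place $\emptyset$ last. Let $S(Y)$ be the first set in this order that is independent in $Y$, and let $x(Y)$ be its indicator vector. Take a $\delta$-pair with $\delta=1/D$. If $S(Y)\ne S(Y')$, the earlier of the two is a $k$-set that acquires an edge in the other graph. Therefore
\[
\PP[S(Y)\ne S(Y')]\le2\delta p\binom k2\le\frac{9\Lambda}D,\qquad
\EE\|x(Y)-x(Y')\|^2\le\frac{54\Phi\Lambda}D .
\]
Let $x^{\le D}$ be the Fourier truncation of $x$ to degree $D$. For $|\alpha|>D$ we have $2(1-(1-\delta)^{|\alpha|})\ge1$, so~\eqref{eq:noise} gives $\EE\|x-x^{\le D}\|^2\le54\Phi\Lambda/D$.

Put $f=\frac32x^{\le D}$, so that $\EE\|f\|^2\le\frac94k$. Let $E$ be the set of $v$ with $|x_v^{\le D}-x_v|>1/3$. Outside $E$, we have $f_v\ge1$ on $S(Y)$ and $f_v\le1/2$ off $S(Y)$. Finally $\EE|E|\le486\Phi\Lambda/D$, so $|E|>\eta\Phi$ with probability at most $486\Lambda/(\eta D)$.
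\end{proof}

\begin{remark}
For fixed $d$, degree $O(n)$ also suffices under the rounding procedure of~\cite{Wei}, with an arbitrarily small constant fraction of errors. That procedure treats a vertex correctly unless it lies in $E$ or has a neighbor in $E$. By Cauchy--Schwarz, the expected number of such vertices is at most $(d+2)\sqrt{n\,\EE|E|}$.
\end{remark}

\section{Proof of Impossibility in Dense Graphs}

We may assume $\eps\le1$. In this section $k=\lceil\eps\log n\rceil$, $a=\eps/10^4$, and $n$ is large.

\subsection{Independent Sets Inside a Small Set}

Call a graph $G$ on $[n]$ \emph{good} if, for every $U\subseteq[n]$ of size $u\ge1$, there is a graph $\Gamma$ on $U$ with at most $24u\log n$ edges such that every independent set $S\subseteq U$ of $G$ with $|S|\le k$ has fewer than $\tau(u):=16k\log(u+1)$ pairs outside $\Gamma$.

\begin{lemma}\label{lem:good}
If $p_0\ge1/4$, then $G(n,p_0)$ is good with probability at least $1-2n^{-2}$.
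\end{lemma}

\begin{proof}
Given $U$, start with $\Gamma$ empty. While some independent $S\subseteq U$ with $|S|\le k$ has at least $\tau(u)$ pairs outside $\Gamma$, add all its pairs to $\Gamma$. Suppose that after $j$ steps $\Gamma$ has more than $24u\log n$ edges. Then $j$ subsets of $U$, each of size at most $k$, cover at least $\max\{j\tau(u),24u\log n\}$ pairs, and all these pairs are non-edges of $G$. For fixed sets, this has probability at most
\[
\exp\big(-\tfrac14\max\{j\tau(u),24u\log n\}\big)\le(u+1)^{-2kj}n^{-3u}.
\]
There are at most $n^u(u+1)^{kj}$ choices of $U$ and the sets. Sum over $u,j\ge1$.
\end{proof}

\begin{lemma}\label{lem:list}
Let $G$ be good and $|U|\le n^a$. There is a family $\mathcal L$ of at most $n^{68}$ sets, each of size at least $k/2$, such that every independent $k$-subset of $U$ contains a member of $\mathcal L$.
\end{lemma}

\begin{proof}
Let $w=48\log n$. We first claim that for any set $U'$ with $|U'|\le u$, where $u\ge1$, there are at most $u+1$ sets of size at most $\sqrt{wu}$ with the following property: every independent $S\subseteq U'$ with $|S|\le k$ has all but $3\sqrt{\tau(u)}$ of its vertices in one of them.

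Take the graph $\Gamma$ for $U'$, and let $H$ be the set of vertices of $\Gamma$-degree greater than $\sqrt{wu}$. Then $|H|\le\sqrt{wu}$. Our sets are $H$ and the neighborhoods $N_\Gamma(v)$ for $v\in U'\setminus H$. Write $\tau=\tau(u)$. If $|S\setminus H|\le\sqrt\tau$, use $H$. Otherwise, since $S$ has fewer than $\tau$ pairs outside $\Gamma$, some $v\in S\setminus H$ lies in at most $2\sqrt\tau$ of them. Then $|S\setminus N_\Gamma(v)|\le2\sqrt\tau+1\le3\sqrt\tau$. This proves the claim.

Put $u_i=w\,n^{a2^{-i}}$, so that $|U|\le u_0$ and $u_{i+1}=\sqrt{wu_i}$. Apply the claim to $U$, then to each set it produces, and so on for $\ell=\lceil\log_2\log n\rceil$ rounds. At each round, replace $S$ by its intersection with the chosen set. We end with at most
\[
\prod_{i<\ell}(u_i+1)\le(2w)^\ell n^{2a}\le n
\]
sets, each of size at most $u_\ell\le2w$. The number of vertices lost from $S$ is at most
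\[
\sum_{i<\ell}12\sqrt{k\log(2u_i)}\le12\ell\sqrt{k\log(2w)}+41\sqrt{ak\log n}\le(0.41+o(1))k .
\]
Let $\mathcal L$ consist of all subsets of the final sets that have size at least $k/2$. Then $|\mathcal L|\le n\,2^{2w}\le n^{68}$.
\end{proof}

\subsection{Putting it Together}

We use Bonami's inequality~\cite[Chapter~9]{OD}: a real function $h$ on the uniform cube satisfies
\[
\EE h^4\le\Big(\sum_\alpha3^{|\alpha|}\hat h(\alpha)^2\Big)^2 .
\]

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $\delta=4000\log n/k^2$, which tends to $0$. Let $R$ contain each pair independently with probability $\delta$, independently of $Y$. Let $\cF$ consist of $R$ and the values of $Y$ outside $R$. Choose $c>0$ with $c(1+8000/\eps^2)\le a/5$.

\emph{Step 1: $\cF$ confines the output.} Given $\cF$, let $h_v$ be $f_v$ viewed as a function of $Y_R$. Put
\[
z_v=\sum_{\alpha\subseteq R}3^{|\alpha|}\hat h_v(\alpha)^2,\qquad Z=\sum_vz_v .
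\]
Averaging over the values outside $R$, and then over $R$, gives
\[
\EE Z=\sum_\alpha(1+2\delta)^{|\alpha|}\|\hat f(\alpha)\|^2\le e^{2\delta c\log^2n}\,n^c\le n^{a/5}.
\]
So $Z\le n^{2a/5}$ except with probability $n^{-a/5}$. On this event, the $\cF$-measurable set $U=\{v:z_v>n^{-3a/5}\}$ has size at most $n^a$. By Markov's and Bonami's inequalities,
\[
\PP\big[\,|f_v(Y)|\ge1\text{ for some }v\notin U\ \big|\ \cF\,\big]\le\sum_{v\notin U}z_v^2\le n^{-3a/5}Z\le n^{-a/5}.
\]

\emph{Step 2: $\cF$ determines a short list.} The edges of $Y$ outside $R$ form an $\cF$-measurable graph $G_0\sim G(n,(1-\delta)/2)$. By Lemma~\ref{lem:good}, it is good except with probability $2n^{-2}$. When $G_0$ is good and $|U|\le n^a$, let $\mathcal L$ be the family given by Lemma~\ref{lem:list} for $G_0$ and $U$. Otherwise let $\mathcal L$ be empty.

Call a set \emph{exposed} if at least $200\log n$ of its pairs lie in $R$. Given $\cF$, an exposed set is independent in $Y$ with probability at most $2^{-200\log n}\le n^{-138}$. So, except with probability $n^{-70}$, no exposed member of $\mathcal L$ is independent in $Y$.

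\emph{Step 3: large subsets of the output are exposed.} Let $S$ be the lexicographically first independent $k$-subset of $\{v:|f_v(Y)|\ge1\}$, if one exists. This set depends only on $Y$, so it is independent of $R$. A subset of $S$ of size at least $k/2$ has at least $k^2/10$ pairs. The expected number of them in $R$ is thus at least $400\log n$. By the Chernoff bound, the subset fails to be exposed with probability at most $n^{-50}$. So, except with probability $2^kn^{-50}\le n^{-48}$, every such subset is exposed.

Suppose that $S$ exists and none of the exceptional events above occurs. By Step 1, $S\subseteq U$. Since $S$ is independent in $G_0$, it contains a member of $\mathcal L$. That member is independent in $Y$, and it is exposed by Step 3. This contradicts Step 2. Hence $S$ exists with probability at most
\[
2n^{-a/5}+2n^{-2}+n^{-70}+n^{-48}\le n^{-c}. \qedhere
\]
\end{proof}

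\begin{thebibliography}{99}

\bibitem{AIM} S.~Hopkins, T.~Schramm, and A.~S. Wein (organizers). Problem list of the AIM workshop \emph{Low-degree polynomial methods in average-case complexity}, 2024.

\bibitem{DKMMW} A.~Dhawan, E.~C. K{\i}z{\i}lda\u{g}, N.~Maitra, C.~Mao, and T.~L.~H. Wee. Half-optimal induced matchings in random graphs: online and low-degree algorithms. arXiv:2610.40369, 2026.

\bibitem{DRST} I.~Diakonikolas, P.~Raghavendra, R.~A. Servedio, and L.-Y. Tan. Average sensitivity and noise sensitivity of polynomial threshold functions. \emph{SIAM J. Comput.} 43 (2014), 231--253.

\bibitem{Fri} A.~M. Frieze. On the independence number of random graphs. \emph{Discrete Math.} 81 (1990), 171--175.

\bibitem{GJW} D.~Gamarnik, A.~Jagannath, and A.~S. Wein. Hardness of random optimization problems for Boolean circuits, low-degree polynomials, and Langevin dynamics. arXiv:2004.12063.

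\bibitem{GS} D.~Gamarnik and M.~Sudan. Limits of local algorithms over sparse random graphs. \emph{Ann. Probab.} 45 (2017), 2353--2376.

\bibitem{HS} B.~Huang and M.~Sellke. Strong low degree hardness for stable local optima in spin glasses. arXiv:2501.06427, 2025.

\bibitem{JLR} S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski. \emph{Random Graphs}. Wiley, 2000.

\bibitem{Kar} R.~M. Karp. The probabilistic analysis of some combinatorial search algorithms. In \emph{Algorithms and Complexity}, Academic Press, 1976.

\bibitem{KW} D.~J. Kleitman and K.~J. Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.} 41 (1982), 167--172.

\bibitem{New} D.~J. Newman. Rational approximation to $|x|$. \emph{Michigan Math. J.} 11 (1964), 11--14.

\bibitem{OD} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem{OAI} OpenAI. Average sensitivity of polynomial threshold functions. Preprint, September 25, 2026, \texttt{github.com/openai/math}.

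\bibitem{RV} M.~Rahman and B.~Vir\'ag. Local algorithms for independent sets are half-optimal. \emph{Ann. Probab.} 45 (2017), 1543--1577.

\bibitem{Smo} R.~Smolensky. Algebraic methods in the theory of lower bounds for Boolean circuit complexity. In \emph{STOC}, 1987.

\bibitem{Wei} A.~S. Wein. Optimal low-degree hardness of maximum independent set. \emph{Math. Stat. Learn.} 4 (2021), 221--251.

\end{thebibliography}

\end{document}
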